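\documentclass{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Cp}[1]{\C\mathrm P^{#1}}
\newcommand{\Rp}[1]{\R\mathrm P^{#1}}
\newcommand{\barCP}{\overline{\C\mathrm P}{}^{2}}
\newcommand{\conj}{\mathrm{conj}}
\newcommand{\e}{\varepsilon}

\title[Quotients by complex conjugation]{A Morse-theoretic proof of
decomposability for quotients of real rational and Enriques surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a simpler proof of Finashin's theorem that a simply connected
quotient of a real rational or Enriques surface by the complex conjugation
is diffeomorphic to a connected sum of copies of $\barCP$. Minimal conic
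bundles and del Pezzo surfaces are handled together, by varying the constant
term of an affine equation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The main results}
Let $X$ be a nonsingular complex projective surface with an anti-holomorphic
involution $\conj$, and let $X_\R$ be its fixed point set. The orbit space
$Y=X/\conj$ is a closed oriented smooth $4$-manifold, and $X$ is its double
covering branched along $X_\R$. We prove the following two theorems of
S.~Finashin \cite{F2}, in which $\#_0\barCP$ means $S^4$.

\begin{theorem}\label{rational}
Let $X$ be rational and $X_\R\ne\varnothing$. Then there is a diffeomorphism
$Y\cong\#_m\barCP$, with $m=\frac12(\chi(X)+\chi(X_\R))-2$.
\end{theorem}

\begin{theorem}\label{enriques}
Let $X$ be an Enriques surface and $\pi_1(Y)=1$. Then there is a
diffeomorphism $Y\cong\#_m\barCP$, with $m=\frac12\chi(X_\R)+4$.
\end{theorem}

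The difficulty lies in the minimal rational surfaces with disconnected real
part. We write such a surface as the closure of $\{P=0\}\subset\C^3$ and
follow the levels $\{P=s\}$ as $s$ increases. A critical value must occur,
because $X_\R$ is disconnected while $\{P>0\}\subset\R^3$ is connected.
Minimality forces the first critical points to be real and of odd Morse
index, and $P$ has no local maxima, so the index is $1$. Passing such a point
blows $Y$ down, and induction finishes the proof.

\subsection{History of the subject}
Theorem \ref{rational} is due to Kuiper and Massey \cite{Ku,Ma} for the
plane, and to Letizia \cite{L} for quadrics and cubics. The proof in
\cite{F2}, the only one I know in general, takes these results as given and
treats the other minimal models by four different methods. Ruled surfaces
require the uniqueness of the filling of $S^1\times S^2$ by $S^1\times D^3$.
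Conic bundles are cut into pieces, which are identified by Kirby calculus and
the connectedness of $\mathrm{Diff}_+(\Rp3)$. Del Pezzo surfaces of degree
$2$ require the unknottedness of Arnold surfaces in $S^4$, proved in
\cite{F1}. In degree $1$, a nodal degeneration is found for one explicitly
constructed surface; that one surface suffices is a matter of deformation
classification (see \cite{DK}).

None of these ingredients is needed below. Like \cite{F2}, we start from
Comessatti's list of minimal models. From differential topology we use the
Morse lemma, Ehresmann's fibration theorem and, to glue in $4$-balls, Cerf's
theorem. The facts we need from \cite{Ku,Ma,L} are proved along the way.

\subsection{Structure of the paper}
Section 2 describes the quotient near an invariant sphere and recalls the
minimal models. Section 3 constructs the degeneration and proves Theorem
\ref{rational}. Section 4 reduces Theorem \ref{enriques} to it.

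\subsection{Acknowledgements}
Several ideas are borrowed. The closest earlier argument is
\cite[3.3]{F2}, where two real components of one surface are fused through a
node. The effect of this on $Y$ was found in \cite{L}; see also
\cite[\S4]{F1}. Degenerations joining real components are derived from the
deformation classification in \cite{B}. The action of the conjugation on
vanishing cycles is classical (see \cite{A}), and Lemma \ref{sphere}(1) is an
equivariant handle argument in the manner of Montesinos \cite{Mo}. Section 4
follows \cite[\S4]{F2}, which rests on Donaldson's change of complex
structure \cite{D}, as adapted by Degtyarev and Kharlamov (see \cite{DIK}).
What I claim as new is the uniform construction of the degeneration in
\ref{equations} and \ref{first}.

\section{Real surfaces and their minimal models}

\subsection{Real surfaces}
A pair $(X,\conj)$ as above is called a \emph{real surface}, and points,
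curves and maps compatible with $\conj$ are called \emph{real}. Rationality
is always understood over $\C$. Equivariantly diffeomorphic real surfaces
have diffeomorphic quotients.

By Cerf's theorem \cite{Ce}, every diffeomorphism of $S^3$ extends over
$D^4$. So, whatever the gluing map, replacing a ball in an oriented
$4$-manifold by a ball does not change the manifold, and replacing it by
$\barCP\setminus\operatorname{Int}D^4$ adds a connected summand $\barCP$.

\begin{lemma}\label{sphere}
Let $S\subset X$ be a smooth $\conj$-invariant $2$-sphere and $N$ an
invariant closed tubular neighborhood of $S$.
\begin{enumerate}
\item If $\conj$ acts on $S$ as a reflection, then $N/\conj\cong D^4$.
\item If $\conj$ acts on $S$ as a half-turn and $S\circ S=-2$, then
$N/\conj\cong\barCP\setminus\operatorname{Int}D^4$.
\end{enumerate}
\end{lemma}

\begin{proof}
We regard $N$ as a disc bundle over $S$ on which $\conj$ acts by an
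orthogonal bundle map, preserving the orientation of $N$.

(1) Cut $S$ into two invariant discs along a great circle perpendicular to
the mirror. Over each disc, $N$ is $D^2\times D^2$ with the involution
$(z,w)\mapsto(\bar z,\bar w)$, and the quotient, with corners rounded, is a
$4$-ball. The two halves of $N$ meet along $S^1\times D^2$. The quotient of
this solid torus is $[0,\pi]\times D^2$ with each end folded along a
diameter, that is, a $3$-ball. Thus $N/\conj$ is a boundary connected sum of
two $4$-balls.

(2) Since $X_\R$ is $2$-dimensional, $\conj$ is the identity on the fibers
over the two fixed points of $S$. Hence $N/\conj$ is a disc bundle over the
sphere $S/\conj$. Its pull-back under the degree $2$ map $S\to S/\conj$ is
$N$, so its Euler number is $-1$.
\end{proof}

\begin{corollary}\label{easy}
\textup{(1)} Blowing up a real point does not change $Y$. Blowing up two
conjugate imaginary points replaces $Y$ by $Y\#\barCP$.

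\textup{(2)} If $X_\R\ne\varnothing$ and $X$ is isomorphic over $\C$ to
$\Cp2$ or to a Hirzebruch surface $F_n$, then $Y$ is diffeomorphic to $S^4$
or $\barCP$.
\end{corollary}

\begin{proof}
(1) The first operation replaces an invariant ball by a neighborhood of a
sphere on which $\conj$ is a reflection. Both have quotient $D^4$. The second
operation takes place where $\conj$ acts freely.

(2) The plane has only the standard real structure. It is the union of an
invariant ball and a tubular neighborhood of a real line, so
$Y=D^4\cup D^4\cong S^4$. If $X=F_0$, blow up a real point and contract the
two generators through it, whose union is invariant. This gives $\Cp2$, and
(1) applies. If $X=F_n$ with $n>0$, the ruling and the negative section are
unique, hence real. Blow up a real point off this section and contract the
fiber through it. This gives $F_{n-1}$ without changing $Y$.
\end{proof}

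\subsection{Real minimal models}
A real surface is \emph{minimal} if it cannot be obtained from another one by
either blow-up of Corollary \ref{easy}(1).

Let $H^\pm(X)$ be the $(\pm1)$-eigenspaces of $\conj_*$ in $H_2(X;\Q)$. As
$\conj_*$ preserves the intersection form, each is the orthogonal complement
of the other. Put $\rho(X)=\dim H^-(X)$. For a complex curve $C$ we have
$\conj_*[C]=-[\conj(C)]$, so real curves have their classes in $H^-(X)$. If
$X$ is rational, $H_2(X;\Q)$ is spanned by curves, and $\rho(X)$ is the
Picard number of $X$ over $\R$.

The following classification is due to Comessatti \cite{C}. For this form of
it, see \cite[Theorems 1.8, 1.9, 2.2 and Lemma 3.2]{K1}.

\begin{theorem}\label{list}
Let $X$ be a minimal real rational surface with $X_\R\ne\varnothing$, not
isomorphic over $\C$ to $\Cp2$ or to any $F_n$. Then $X_\R$ is disconnected,
and $X$ is one of the following:
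\begin{enumerate}
\item a real conic bundle over $\Cp1$ with $\rho=2$ and with $2n\geqslant4$
singular fibers, each consisting of two lines interchanged by $\conj$;
\item a del Pezzo surface of degree $2$ with $\rho=1$ and four real
components;
\item a del Pezzo surface of degree $1$ with $\rho=1$ and five real
components.
\end{enumerate}
\end{theorem}

\section{Proof of Theorem \ref{rational}}

\subsection{Equations}\label{equations}
Let $X$ be as in Theorem \ref{list}. We recall its usual presentation by a
real equation $F=0$ in a threefold $V$, and choose a monomial $G$ such that
$G^2$ has the same degree as $F$.

In cases (2) and (3), the anticanonical model \cite[Theorem III.3.5]{K2} is
\[
F=w^2+f(x,y,z)=0,
\]
of degree $4$ in $V=\mathbb P(1,1,1,2)$ or of degree $6$ in
$V=\mathbb P(1,1,2,3)$, respectively. It avoids the singular points of $V$.
We may assume that $f(0,0,1)>0$. In case (3), change the sign of $z$ if
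necessary. In case (2), it is enough that $f$ be positive somewhere on
$\Rp2$. If it were not, it would be everywhere negative, the quartic $f=0$
being nonsingular, and $X_\R$ would be a double covering of $\Rp2$, which
cannot have four components. Put $G=x^2$ in case (2) and $G=x^3$ in case (3).

In case (1), $V$ is the projectivization of a sum of three real line bundles
on $\Cp1$. It is the quotient of $(\C^2\setminus0)\times(\C^3\setminus0)$ by
$(x,y;z_i)\sim(\lambda x,\lambda y;\mu\lambda^{-a_i}z_i)$, where
$\lambda,\mu\in\C^*$ and $a_0\geqslant a_1\geqslant a_2$ are integers, and
\[
F=\sum_{i,j=0}^2A_{ij}(x,y)z_iz_j .
\]
Here $A$ is a symmetric matrix of real forms of degrees $a_i+a_j+b$, and the
number $2n$ of singular fibers equals $\deg\det A=2\sum a_i+3b$ (see, for
example, \cite[2.1]{FK}). So $b$ is even, and adding $b/2$ to each $a_i$ we
make $b=0$. Then $a_0>0$. Also $a_0+a_j\geqslant0$ for each $j$, since
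otherwise the $j$th row of $A$ would vanish. Put $G=x^{a_0}z_0$.
For real $(x,y)\ne0$, the matrix $A(x,y)$ is either nondegenerate or
semidefinite of rank $2$, so its middle eigenvalue never vanishes. Changing
the sign of $F$ if necessary, we assume that this eigenvalue is always
positive.

In all three cases $U=\{G\ne0\}\subset V$ is a copy of $\C^3$. Its
coordinates are $y,z,w$ (set $x=1$) or $y,z_1,z_2$ (set $x=z_0=1$), and
\[
P=F/G^2
\]
is a real polynomial on $U$.

\begin{lemma}\label{shape}
After a small real perturbation of $F$, which preserves $(X,\conj)$ up to
equivariant diffeomorphism, the following hold.
\begin{enumerate}
\item All critical points of $P$ in $\C^3$ are nondegenerate.
\item For each $y\in\R$, there are affine coordinates $u,v$ on the plane
$\{y\}\times\R^2$ in which $P=u^2+h(v)$, where $h$ takes a positive value.
\end{enumerate}
\end{lemma}

\begin{proof}
We may add to $P$ any small real linear form $\ell$. Indeed, $\ell G^2$ is a
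polynomial of the same degree as $F$; in case (1) it is a combination of
$x^{2a_0-1}yz_0^2$ and the $x^{a_0+a_j}z_0z_j$. The function $P+\ell$ has a
degenerate critical point only if $-\ell$ is a critical value of
$dP\colon\C^3\to(\C^3)^*$. These values lie in a proper algebraic subset, so
(1) holds for a generic small real $\ell$.

For del Pezzo surfaces, (2) follows by completing the square in $w$: what
remains is a polynomial in $z$ with leading coefficient $f(0,0,1)>0$. For
conic bundles, the middle eigenvalue stays positive under a small
perturbation, since it suffices to check this on the circle $x^2+y^2=1$. So
the quadratic form $A(1,y)$ has at least two positive squares, and is
positive on some vector with $z_0=0$. After a linear change of $z_1,z_2$ we
can complete the square in $z_2$ and write it as $u^2+B(z_0,z_1)$. The form
$B$ still has a positive square, so $h(v)=B(1,v)$ takes a positive value.
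\end{proof}

From now on $F$ and $X$ denote the perturbed equation and surface.

\subsection{The first critical value}\label{first}
Consider the surfaces
\[
X_s=\{F=sG^2\}\subset V,\qquad s\in\R,
\]
so that $X_0=X$ and $X_s\cap U=P^{-1}(s)$. Since $G^2$ vanishes to second
order on $V\setminus U$, all $X_s$ have the same curve at infinity
$D=X\setminus U$ and are nonsingular along it. Thus $X_s$ is singular only
when $s$ is one of the finitely many critical values of
$P\colon\C^3\to\C$. Over an interval without critical values the family is
equivariantly trivial, by Ehresmann's theorem (use a $\conj$-invariant lift
of $\partial/\partial s$). Every nonsingular $X_s$ is rational, being a conic
bundle over $\Cp1$ or, by adjunction, a del Pezzo surface.

\begin{lemma}\label{exists}
The polynomial $P\colon\C^3\to\C$ has a positive real critical value.
\end{lemma}

\begin{proof}
Let $W=\{p\in\R^3: P(p)>0\}$. By Lemma \ref{shape}(2), each slice
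$y=\mathrm{const}$ of $W$ has the form $u^2+h(v)>0$ and contains a line
$v=v_0$. Any point of the slice can be joined to this line by first making
$|u|$ large and then moving $v$ to $v_0$. So $W$ is an open set with nonempty
connected slices, and is therefore connected.

If there were no positive critical value, the union
$\bigsqcup_{s>0}(X_s)_\R\subset V\times\R$ would be diffeomorphic to
$X_\R\times(0,\infty)$, hence disconnected. But the graph of $P|_W$ is a
connected subset of this union, and is dense, since its complement is
$D_\R\times(0,\infty)$.
\end{proof}

Let $c$ be the least positive critical value of $P$, and let $\e>0$ be small.
Near each critical point $p\in P^{-1}(c)$, the surfaces $X_{c\pm\e}$ contain
vanishing spheres $S_\pm$, of self-intersection $-2$. If $p$ is real and has
Morse index $k$ for $P|_{\R^3}$, there are holomorphic coordinates at $p$ in
which $\conj(\zeta)=\bar\zeta$ and
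\[
P=c-\sum_{j\leqslant k}\zeta_j^2+\sum_{j>k}\zeta_j^2 .
\]
Then $S_-$ and $S_+$ are the spheres $|\zeta|^2=\e$ in the subspaces
\begin{equation}\label{spaces}
\R^k\times i\R^{3-k}\qquad\text{and}\qquad i\R^k\times\R^{3-k},
\tag{$*$}
\end{equation}
respectively.

\begin{lemma}\label{index}
Every critical point $p\in P^{-1}(c)$ is real and has index $1$. In
particular, $\conj$ acts on $S_-$ as a half-turn and on $S_+$ as a
reflection.
\end{lemma}

\begin{proof}
The curve $x=0$ gives a nonzero class in $H^-(X_{c-\e})$. In case (1) the
curve $z_0=0$ gives a second, independent class, since it has intersection
number $2$ with the fiber $x=0$, whose square is $0$. As
$\rho(X_{c-\e})=\rho(X)$, Theorem \ref{list} shows that these curves span
$H^-(X_{c-\e})$. They lie outside $U$, while $S_-\subset U$. Hence $[S_-]$ is
orthogonal to $H^-(X_{c-\e})$, that is,
\[
\conj_*[S_-]=[S_-],\qquad\text{and so}\qquad [S_-]\circ\conj_*[S_-]=-2 .
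\]
If $p$ were imaginary, $S_-$ would be disjoint from its conjugate. So $p$ is
real, and $\conj$ preserves the orientation of $S_-$. By \eqref{spaces},
$3-k$ is even. Finally $k\ne3$, because $P|_{\R^3}$ has no local maximum by
Lemma \ref{shape}(2).
\end{proof}

\subsection{Induction}

\begin{proposition}\label{step}
For $X$ as in Theorem \ref{list}, there is a real rational surface $X'$ with
$X'_\R\ne\varnothing$ such that $Y\cong (X'/\conj)\,\#\,(\#_r\barCP)$ for
some $r\geqslant1$.
\end{proposition}

\begin{proof}
Take $X'=X_{c+\e}$. It has real points on $S_+$. Let $r\geqslant1$ be the
number of critical points in $P^{-1}(c)$. Surround them by disjoint balls
$|\zeta|\leqslant\delta$ in the above coordinates, and let $\e\ll\delta^2$.
For $|s-c|\leqslant\e$ the surfaces $X_s$ are nonsingular outside the balls
and transversal to their boundaries. So the parts of $X_{c-\e}$ and
$X_{c+\e}$ outside the balls are equivariantly diffeomorphic.

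Each ball meets $X_{c\pm\e}$ in an invariant tubular neighborhood $N_\pm$ of
$S_\pm$. (Write $\zeta=\xi+i\eta$ with $\xi,\eta$ in the corresponding
subspace \eqref{spaces}. Then $\zeta\mapsto(\xi/|\xi|,\eta)$ identifies
$N_\pm$ with a tangent disc bundle of $S^2$.) By Lemmas \ref{index} and
\ref{sphere},
\[
N_+/\conj\cong D^4,\qquad
N_-/\conj\cong\barCP\setminus\operatorname{Int}D^4 .
\]
Hence $Y\cong X_{c-\e}/\conj$ is obtained from $X'/\conj$ by adding $r$
summands $\barCP$.
\end{proof}

We now prove that $Y\cong\#_m\barCP$ for some $m$, by induction on $b_2(Y)$.
Passing to a minimal model keeps the real part nonempty and, by Corollary
\ref{easy}(1), only splits off summands $\barCP$ from $Y$. So we may assume
that $X$ is minimal. Then either Corollary \ref{easy}(2) gives the result, or
Proposition \ref{step} reduces it to a surface $X'$ with
$b_2(X'/\conj)<b_2(Y)$. The value of $m$ follows from $\chi(Y)=m+2$ and
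$2\chi(Y)=\chi(X)+\chi(X_\R)$. \qed

\section{Proof of Theorem \ref{enriques}}

Let $\widetilde X$ be the K3 surface covering $X$, with deck involution
$\tau$. Since $Y$ is simply connected, $\conj$ has a fixed point, and we can
lift it to a map $\sigma\colon\widetilde X\to\widetilde X$ with a fixed
point. Then $\sigma^2=1$, because it is a deck transformation with a fixed
point. Moreover $\sigma$ commutes with $\tau$, the only nontrivial deck
transformation, and $Y=\widetilde X/\langle\sigma,\tau\rangle$.

Choose a holomorphic $2$-form $\Omega\ne0$ on $\widetilde X$ with
$\sigma^*\Omega=\overline\Omega$. Since $p_g(X)=0$, we have
$\tau^*\Omega=-\Omega$. So $\beta=\operatorname{Im}\Omega$ satisfies
$\sigma^*\beta=\tau^*\beta=-\beta$. Take a K\"ahler form $\omega_0$ on $X$
and pull the K\"ahler class $[\omega_0-\conj^*\omega_0]$ back to
$\widetilde X$. By the Calabi--Yau theorem \cite{Y}, this class contains a
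unique K\"ahler form $\omega$ whose square is a constant multiple of the
volume form $\beta^2$. Uniqueness gives $\sigma^*\omega=-\omega$ and
$\tau^*\omega=\omega$. Rescale $\Omega$ by a positive number so that
$\omega^2=\beta^2$.

The form $\Theta=\omega+i\beta$ is closed, with $\Theta\wedge\Theta=0$ and
$\Theta\wedge\overline\Theta>0$. It is therefore a nowhere vanishing
holomorphic $2$-form for a new complex structure on $\widetilde X$, given by
$T^{0,1}=\ker\Theta$, which induces the same orientation. Since
$\sigma^*\Theta=-\Theta$ and $\tau^*\Theta=\overline\Theta$, in this
structure $\sigma$ is holomorphic and $\tau$ is anti-holomorphic.

The fixed set of $\sigma$ is now a nonempty complex curve $R$, and
$Z=\widetilde X/\sigma$ is a nonsingular compact complex surface with
$b_1(Z)=0$. A section of $K_Z^{\otimes n}$, $n\geqslant1$, pulls back to a
constant multiple of $\Theta^{\otimes n}$ vanishing along $R$, so it is zero.
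A compact complex surface with $b_1=0$ and all plurigenera zero is rational,
by the criterion of Castelnuovo and Kodaira (see \cite{BPV}).

Thus $\tau$ induces a real structure on the rational surface $Z$, with
quotient $Y$. The smooth structures on $Y$ coming from $X$ and from $Z$
agree: as $\tau$ acts freely on $\widetilde X$, both are locally the quotient
of $\widetilde X$ by the same stabilizer, of order at most $2$. The real part
of $Z$ is nonempty, again because $Y$ is simply connected. By Theorem
\ref{rational}, $Y\cong\#_m\barCP$, and $\chi(X)=12$ gives
$m=\chi(Y)-2=\frac12\chi(X_\R)+4$. \qed

\end{document}
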